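\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\exc}{{\rm exc}}
\newcommand{\minexc}{{\rm minexc}}
\newcommand{\tsp}{{\rm tsp}}
\newcommand{\val}{{\rm val}}
\newcommand{\CC}{{\mathcal C}}

\title{Graphic TSP in cubic graphs beyond $5/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time $16/13$-approximation algorithm for the graphic TSP in cubic graphs,
improving the factor $5/4$ of Wigal, Yoo and Yu, and a $25/19$-approximation algorithm for subcubic graphs,
improving the factor $4/3$ of M\"omke and Svensson.
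We also prove that every $3$-connected cubic graph with $n\ge 6$ vertices has a spanning closed walk
of length at most $16(n-1)/13$.
All three results come from a trade-off: a $2$-factor with few cycles gives a short walk directly,
while a $2$-factor with many cycles can be used to save a constant per cycle over the $5/4$ bound.
\end{abstract}

\section{Introduction}

In the Travelling Salesperson Problem (TSP), one seeks a shortest closed walk through all vertices of
a connected graph with non-negative edge lengths.
The classical approximation factor $3/2$ of Christofides~\cite{christo} has been lowered only by a tiny amount,
by Karlin, Klein and Oveis Gharan~\cite{kko}.
More is known about the \emph{graphic TSP}, in which all edges have length one.
Here Seb\H{o} and Vygen~\cite{sv} obtained the factor $7/5$, and
a recent preprint of Gupta, Sohrabi and Tun\c{c}el~\cite{gst} gives $89/64$.
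We call a spanning closed walk in a graph $G$ a \emph{TSP walk}, and we write $\tsp(G)$ for the length of a shortest one.

Cubic graphs have served as a test case for the graphic TSP since Gamarnik, Lewenstein and Sviridenko~\cite{gls}
went below $3/2$ for the $3$-connected ones.
The problem is NP-hard to approximate within a factor smaller than $1153/1152$ even for cubic graphs~\cite{ks}.
The factor $4/3$ was reached by Agarwal, Garg and Gupta~\cite{agg} for $3$-connected cubic graphs,
by Boyd et al.~\cite{boyd} for $2$-connected cubic graphs, and
by M\"omke and Svensson~\cite{ms} for all subcubic graphs.
For cubic graphs, improvements by Correa, Larr\'e and Soto~\cite{cls} and by Candr\'akov\'a and Luko\v{t}ka~\cite{cl}
were followed by the $9/7$-approximation algorithm of Dvo\v{r}\'ak, Kr\'al' and Mohar~\cite{dkm}.
The latter authors conjectured that every $2$-connected subcubic graph with $n$ vertices, $n_2$ of them of degree two,
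has a TSP walk of length at most $(5n+n_2)/4-1$.
Wigal, Yoo and Yu~\cite{wyy} proved this conjecture and obtained a $5/4$-approximation algorithm for cubic graphs;
see Hwang~\cite{hwang} for a version with prescribed ends.

The coefficient $5/4$ is optimal for $2$-connected cubic graphs~\cite{dkm,lm}.
To go further, one must either assume higher connectivity, as proposed by Luko\v{t}ka and Maz\'ak~\cite{lm},
or compare the walk with a better lower bound than the number of vertices.
We do both. As far as we know, the best previous constants in the following three theorems were $5/4$, $5/4$ and $4/3$, respectively.

\begin{theorem}\label{thm-main}
Every $3$-connected cubic graph with $n\ge 6$ vertices has a TSP walk of length at most
$$\frac{16}{13}(n-1),$$
and such a walk can be found in polynomial time.
\end{theorem}

\begin{theorem}\label{thm-cubic}
The graphic TSP in cubic graphs has a polynomial-time $16/13$-approximation algorithm.
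\end{theorem}

\begin{theorem}\label{thm-subcubic}
The graphic TSP in subcubic graphs has a polynomial-time $25/19$-approximation algorithm.
\end{theorem}

The algorithms are deterministic, and those of Theorems~\ref{thm-cubic} and~\ref{thm-subcubic} accept all connected inputs.
Note that $25/19$ is smaller than $4/3$, the integrality gap of the subtour relaxation on subcubic graphs~\cite{boyd,ms}.

A $2$-factor with $c$ cycles yields a TSP walk of length $n+2c-2$, so its cycles are usually regarded as a cost.
Our main new idea is that they are also a resource.

\begin{theorem}\label{thm-trade}
Let $G$ be a $3$-connected cubic graph with $n\ge 6$ vertices.
Given a $2$-factor of $G$ with $c$ cycles, none of them a triangle, we can find in polynomial time a TSP walk of length at most
$$\frac{5}{4}n-\frac{c}{6}-\frac{7}{6}\;.$$
\end{theorem}

The better of the two walks gives Theorem~\ref{thm-main}.
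The proof of Theorem~\ref{thm-trade} builds on two earlier ideas.
From~\cite{dkm} we take the description of TSP walks by spanning Eulerian subgraphs and their excess.
From~\cite{wyy} we take the induction that extends a cycle through a prescribed edge one step at a time and
averages over the two possible steps; we do not use the theorem of~\cite{wyy} itself.
What we add is a potential that lets the $2$-factor steer this induction, and
a weighted contraction of $3$-edge-cuts that preserves the potential.
For Theorems~\ref{thm-cubic} and~\ref{thm-subcubic},
we charge the losses caused by $2$-edge-cuts to an optimal walk.

We do not expect our constants to be optimal.
Boyd et al.~\cite{boyd} showed that the integrality gap of the subtour relaxation on cubic graphs is at least $7/6$, and
the natural goal is to match this bound.

\begin{conjecture}\label{conj}
For every connected cubic graph $G$, the value $\tsp(G)$ is at most $7/6$ times the optimum of the subtour relaxation.
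\end{conjecture}

We have not been able to prove Conjecture~\ref{conj}.
Theorem~\ref{thm-main} bounds the integrality gap by $16/13$ for $3$-connected cubic graphs,
but Theorem~\ref{thm-cubic} compares with $\tsp(G)$ and gives no new bound on the gap for the other cubic graphs.
In Section~\ref{sec-lb}, we discuss how far Theorem~\ref{thm-trade} could be improved.

\section{Preliminaries}\label{sec-prelim}

Graphs are simple. Multigraphs may have parallel edges but no loops, and two parallel edges form a cycle of length two.
For a set $Z$ of vertices, $\delta(Z)$ is the set of edges with exactly one end in $Z$.
An edge \emph{leaves} a cycle if exactly one of its ends lies on the cycle.
For $k\in\{2,3\}$, a \emph{$k$-pole} is a set $Z$ of at least two vertices with $|\delta(Z)|=k$;
in a cubic multigraph, $|Z|$ has the parity of $k$.
A $3$-edge-cut is \emph{non-trivial} if both its sides have at least two vertices.

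We use the following standard facts about a $3$-edge-connected cubic multigraph.
If it has at least four vertices, then it is a $3$-connected graph.
The edges of a non-trivial $3$-edge-cut form a matching.
Identifying one side of a $3$-edge-cut to a single vertex preserves $3$-edge-connectivity.

A spanning subgraph $F$ of a subcubic graph $G$ is \emph{Eulerian} if it consists of disjoint cycles and isolated vertices.
If it has $c$ cycles and $i$ isolated vertices, then its \emph{excess} is $\exc(F)=2c+i$.
Let $\minexc(G)$ be the smallest excess of such a subgraph.

\begin{observation}[Dvo\v{r}\'ak, Kr\'al' and Mohar~\cite{dkm}]\label{obs-exc}
If $G$ is a connected subcubic graph with $n$ vertices, then $\tsp(G)=n-2+\minexc(G)$.
A spanning Eulerian subgraph $F$ of $G$ can be turned into a TSP walk of length $n-2+\exc(F)$ in polynomial time.
\end{observation}

We will record vertices of degree two by edge weights.
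A \emph{network} is a cubic multigraph $H$ in which each edge $f$ has a weight $w(f)\ge 1$; all weights will be multiples of $1/6$.
When a vertex of degree two is suppressed, its two edges are replaced by a \emph{merged} edge, whose weight is the sum of their weights.
In particular, every merged edge has weight at least two.
An \emph{even set} is the edge set $X$ of a possibly empty union of disjoint cycles of $H$.
We write $c(X)$ for the number of these cycles, and we define the \emph{value} of $X$ as
$$\val(X)=w(X)-w(E(H)\setminus X)-4c(X)\;.$$
If $G$ is a $2$-connected subcubic graph other than a cycle, then
the \emph{network of $G$} is obtained by giving each edge weight one and suppressing all vertices of degree two.
Its even sets correspond bijectively to the spanning Eulerian subgraphs of $G$.

\begin{observation}\label{obs-val}
Let $G$ be as above, with $n$ vertices and $n_2$ vertices of degree two.
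If a spanning Eulerian subgraph $F$ corresponds to an even set $X$, then
$$\exc(F)=\frac{n+n_2}{4}-\frac{\val(X)}{2}\;.$$
\end{observation}

\begin{proof}
If $F$ has $i$ isolated vertices, then $w(X)=n-i$. The total weight is $(3n-n_2)/2$.
Hence, $\val(X)=2(n-i)-(3n-n_2)/2-4c(X)=(n+n_2)/2-2\exc(F)$.
\end{proof}

A \emph{rooted network} $(H,e)$ is a network with a distinguished edge $e$, the \emph{root},
one end of which is the \emph{head} and the other the \emph{tail}.
The \emph{rooted value} of an even set $X$ containing $e$ is $\val(X)-w(e)+4$,
i.e., we count neither the weight of the root nor the cycle through it.
Let $\val(H,e)$ be the largest rooted value of an even set containing $e$.

\begin{observation}\label{obs-small}
If $H$ is a $3$-edge-connected network with at most six vertices, then
every edge $e$ lies in a perfect matching $N$ and in a Hamilton cycle whose rooted value is at least $w(N)-w(e)$.
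In particular, $\val(H,e)\ge |V(H)|/2-1$.
\end{observation}

\begin{proof}
The multigraph $H$ is the triple edge, $K_4$, the triangular prism or $K_{3,3}$.
Each of these has a $3$-edge-coloring in which every two color classes form a Hamilton cycle.
Let $N$ be the class of $e$. An edge outside $N$ lies in exactly one of the two such cycles containing $N$.
So, the average of their rooted values is $w(N)-w(e)$.
\end{proof}

We write $H\ominus f$ for the network obtained from $H$ by deleting an edge $f$ and suppressing both its ends.

\begin{observation}\label{obs-del}
Let $H$ be a $3$-edge-connected network with at least four vertices.
If $f$ lies in no non-trivial $3$-edge-cut, then $H\ominus f$ is $3$-edge-connected.
\end{observation}

\begin{proof}
Suppose that $H\ominus f$ has a cut with at most two edges.
Put each end of $f$ on a side that contains an end of the corresponding merged edge.
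This gives a cut of $H$ with at most two edges other than $f$.
It must therefore be a $3$-edge-cut containing $f$.
Each side contains an end of $f$ and a vertex of $H\ominus f$, so the cut is non-trivial.
\end{proof}

\section{Reductions}\label{sec-redu}

In this section, we show how to find an even set of large value in a network with many suitable disjoint cycles.
We first define the structure that keeps track of these cycles, and we then give reductions that preserve it.

\subsection{Guides}

A \emph{guide} in a network $H$ is a pair $(M,\CC)$, where $M$ is a matching consisting of edges of weight one and
$\CC$ is a set of vertex-disjoint cycles with no edge in $M$.
The cycles in $\CC$ are called \emph{marked}, and we require that
\begin{itemize}
\item[(G1)] every edge leaving a marked cycle is in $M$ or has weight at least $4/3$,
\item[(G2)] every marked triangle has weight at least $4$, and
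\item[(G3)] every triangle whose three leaving edges are in $M$ has weight at least $10/3$.
\end{itemize}
A vertex is \emph{exposed} if it is not covered by $M$.
If there are $d$ exposed vertices, then the \emph{potential} of the guide is
$$\Phi=\frac{|\CC|}{3}-\frac{d}{6}\;.$$
The model example is a $2$-factor without triangles in a cubic graph with unit weights,
together with the complementary perfect matching.

For a guide in a rooted network $(H,e)$, we also require that $e\notin M$ and that the head lies on no marked cycle.
Its \emph{rooted potential} $\Phi_e$ is defined in the same way as $\Phi$, except that the tail is not counted among the exposed vertices.
The core of the paper is the following theorem, which is proved in Subsection~\ref{sub-three}.

\begin{theorem}\label{thm-root}
If $(H,e)$ is a $3$-edge-connected rooted network with at least six vertices and with a guide, then
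$$\val(H,e)\ge\Phi_e+\frac{5}{3}\;.$$
An even set whose rooted value is at least $\Phi_e+5/3$ can be found in polynomial time.
\end{theorem}

\subsection{Moving the head}

The first reduction extends the root by one edge.
When the head arrives at a marked cycle, we unmark the cycle and lose $1/3$ of the potential.
We recover this loss either from the weight guaranteed by (G1) or from the disappearance of two exposed vertices.

\begin{lemma}\label{lemma-step}
Let $(H,e)$ be a $3$-edge-connected rooted network with at least eight vertices and with a guide.
Suppose that every $3$-pole contains an end of $e$.
Then there is a $3$-edge-connected rooted network $(H',e')$ with two vertices fewer and
with a guide of rooted potential $\Phi'_{e'}$ such that
$$\val(H,e)-\Phi_e\ge\val(H',e')-\Phi'_{e'}\;.$$
\end{lemma}

\begin{proof}
Let $u$ be the head and $v$ the tail, and let $f_1=uu_1$ and $f_2=uu_2$ be the other two edges at $u$.
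A non-trivial $3$-edge-cut containing $f_1$ or $f_2$ would not contain $e$, so one of its sides would be a $3$-pole avoiding $u$ and $v$.
Hence, $H\ominus f_1$ and $H\ominus f_2$ are $3$-edge-connected by Observation~\ref{obs-del}.

Let $\{j,k\}=\{1,2\}$. To \emph{move along $f_j$} means to pass to $H'=H\ominus f_k$,
rooted at the edge $e'$ obtained by merging $e$ and $f_j$, with head $u_j$ and tail $v$.
An even set of $H'$ containing $e'$ gives an even set of $H$ containing $e$ whose rooted value is larger by $w(f_j)-w(f_k)$.
We remove from $M$ the edges incident with $u$ or $u_k$, and we unmark the cycle through $u_j$ if there is a marked one.
The other marked cycles survive, since none of them contains $f_k$.
The result is a guide in $(H',e')$, because every new edge has weight at least two and
every new triangle has weight at least four.
It remains to choose $j$ so that
$$\Delta_j=w(f_j)-w(f_k)+\Phi'_{e'}-\Phi_e$$
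is non-negative. Let $\varepsilon_j=1$ if $u_j$ lies on a marked cycle, and $\varepsilon_j=0$ otherwise.

Suppose first that $u$ is covered by $M$, say $f_2\in M$.
Moving along $f_1$ does not change the set of exposed vertices, so $\Delta_1=w(f_1)-1-\varepsilon_1/3$.
If $\varepsilon_1=1$, then $f_1$ leaves a marked cycle and $f_1\notin M$, so $w(f_1)\ge 4/3$ by (G1).
Thus, $\Delta_1\ge 0$.

Suppose now that $u$ is exposed, and consider the move along $f_j$.
The exposed vertex $u$ disappears, and the only vertex that can become exposed is the one matched to $u_k$.
So, the number of exposed vertices other than $v$ does not increase.
If $\varepsilon_k=1$, then $u_k$ is exposed, as its edges are $f_k$ and two edges of a marked cycle;
in this case, the number decreases by two. It follows that
$$\Delta_j\ge w(f_j)-w(f_k)-\frac{\varepsilon_j}{3}+\frac{\varepsilon_k}{3}\;.$$
Hence, $\Delta_1+\Delta_2\ge 0$, and one of the two moves is as required.
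\end{proof}

\subsection{Edge-cuts of size three}\label{sub-poles}

Throughout this subsection, $H$ is an arbitrary network with a guide $(M,\CC)$ of potential $\Phi$, and
$Z$ is a $3$-pole with $\delta(Z)=\{f_1,f_2,f_3\}$.
Let $Y$ be obtained from $H$ by identifying all vertices outside $Z$ to one vertex, the \emph{apex}.
We assume that $Z$ is \emph{primitive}, by which we mean that $Y$ is $3$-edge-connected and has no non-trivial $3$-edge-cut.
Then the ends $x_1,x_2,x_3$ of $f_1,f_2,f_3$ in $Z$ are distinct; we call them \emph{terminals}.
Either $Z$ induces a triangle, or $|Z|\ge 5$ and $Y$ has no triangle.

An even set of $H$ contains either none or two of the edges of $\delta(Z)$. We describe the four possibilities by four numbers.
Let $\nu_0$ be the maximum of
$$w(X)-w(E(H[Z])\setminus X)-4c(X)$$
over all unions $X$ of disjoint cycles in $H[Z]$.
For $k\in\{1,2,3\}$, let $\nu_k$ be the maximum of the same expression over all disjoint unions $X$ of
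cycles and of one path that joins the two terminals other than $x_k$; here $c(X)$ counts only the cycles.
A tuple $(g;\omega_1,\omega_2,\omega_3)$ with $\omega_1,\omega_2,\omega_3\ge 0$ is \emph{admissible} if
\begin{equation}\label{eq-adm}
\nu_0\ge g-\Omega\qquad\mbox{and}\qquad\nu_k\ge g+\Omega-2\omega_k\quad\mbox{for $k=1,2,3$,}
\end{equation}
where $\Omega=\omega_1+\omega_2+\omega_3$.
Given such a tuple, let $H/Z$ be the network obtained by identifying the vertices of $Z$ to one vertex $p$ and
increasing the weight of each $f_k$ by $\omega_k$.
By (\ref{eq-adm}), every even set $X'$ of $H/Z$ extends to an even set $X$ of $H$ with
\begin{equation}\label{eq-lift}
\val(X)\ge\val(X')+g\;.
\end{equation}

A \emph{reduction} of $Z$ consists of an admissible tuple and a guide $(M',\CC')$ in $H/Z$ such that $M'\subseteq M$ and
$\CC'$ consists of the images of the marked cycles not contained in $Z$.
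We denote the potential of this guide by $\Phi'$.
The reduction is \emph{standard} if $M'$ consists of the edges of $M$ with no end in $Z$.
Let $c_Z$ be the number of marked cycles contained in $Z$, let $d_Z$ be the number of exposed vertices in $Z$, and set
$$m=|M\cap\delta(Z)|,\qquad\varphi=\frac{c_Z}{3}-\frac{d_Z}{6},\qquad R=\varphi+\frac{m+1}{6}\;.$$

\begin{observation}\label{obs-standard}
Consider an admissible tuple such that all $\omega_k$ are at least $1/3$, and at least $1/2$ if $m\le 1$.
This tuple defines a standard reduction, and $\Phi-\Phi'=R$.
\end{observation}

\begin{proof}
The edges $f_k$ get weights at least $4/3$, so (G1) is preserved.
A triangle through $p$ has weight at least $11/3$.
If it is marked, then two edges of $\delta(Z)$ lie on a marked cycle, so $m\le 1$ and its weight is at least $4$.
The triangles avoiding $p$ are unchanged, and thus (G2) and (G3) hold.
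We lose $c_Z$ marked cycles and $d_Z$ exposed vertices.
The new exposed vertices are $p$ and the outer ends of the $m$ edges of $M\cap\delta(Z)$.
\end{proof}

We say that a reduction is \emph{good} if $g\ge\Phi-\Phi'$ and, in addition, the following holds when $m\le 1$:
the reduction is standard, all $\omega_k$ are at least $1/2$, and $g\ge\Phi-\Phi'+1/6$.
The additional condition will be needed only for $2$-edge-cuts.

\begin{lemma}\label{lemma-tri}
If $|Z|=3$, then $Z$ has a good reduction.
\end{lemma}

\begin{proof}
Let $a_k$ be the weight of the edge of the triangle opposite to $x_k$, and let $s=a_1+a_2+a_3$.
The whole triangle shows that $\nu_0\ge s-4$, and the path through $x_k$ shows that $\nu_k\ge s-2a_k$.
Substituting into (\ref{eq-adm}), we see that the tuple
$$T(g)=(g;\,a_1-g,\,a_2-g,\,a_3-g)$$
is admissible whenever $g\le 1$ and $g\le s/2-1$. In particular, $T(1/2)$ is always admissible.

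Suppose that $m\le 1$. If the triangle is marked, then $d_Z=3-m$ and $R=m/3$.
Otherwise, $R\le (m+1)/6$. In both cases $R\le 1/3$, and $T(1/2)$ gives a good reduction by Observation~\ref{obs-standard}.

Suppose that $m\ge 2$. No edge of the triangle is in $M$, so $d_Z=3-m$ and $R=(c_Z+m-1)/3$.
If $R=1/3$, we use $T(1/2)$.
If $R=2/3$, then the triangle is marked or $m=3$; hence $s\ge 10/3$ by (G2) or (G3), and we use $T(2/3)$.
The remaining case is $R=1$, where $m=3$, the triangle is marked, and $s\ge 4$.
We may assume that $a_1\le a_2\le a_3$. If $a_1\ge 4/3$, we use $T(1)$.

Finally, let $a_1<4/3$. We set $\tau=\max\{0,\,2/3+a_3-a_1-a_2\}$ and use the tuple $(2/3;\,0,\,1/3,\,1/3+\tau)$.
The conditions (\ref{eq-adm}) read
$$\nu_0\ge-\tau,\qquad\nu_1\ge\frac43+\tau,\qquad\nu_2\ge\frac23+\tau,\qquad\nu_3\ge\frac23-\tau\;.$$
The first holds since $s\ge 4$, and the last holds by the choice of $\tau$.
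If $\tau=0$, then $\nu_1\ge s-2a_1>4/3$ and $\nu_2\ge a_1\ge 1$.
If $\tau>0$, then $\nu_1-4/3-\tau\ge 2a_2-2\ge 0$ and $\nu_2-2/3-\tau\ge 2a_1-4/3>0$.
So, the tuple is admissible.

In this case, we take $M'=M\setminus\{f_2,f_3\}$.
The edge $f_1$ keeps weight one, and $f_2$ and $f_3$ get weights at least $4/3$.
No marked cycle passes through $p$, and every triangle through $p$ has weight at least $10/3$.
Thus, we obtain a guide. It has one marked cycle fewer and two exposed vertices more, so $\Phi-\Phi'=2/3=g$.
\end{proof}

For larger poles, we bound the four numbers $\nu_k$ by applying Theorem~\ref{thm-root} to smaller networks.

\begin{lemma}\label{lemma-large}
Suppose that $|Z|\ge 5$ and that the inequality of Theorem~\ref{thm-root} holds for networks with fewer than $|Z|$ vertices.
Then $Z$ has a good reduction, and $\nu_k\ge\varphi+1$ for $k=1,2,3$.
\end{lemma}

\begin{proof}
Since $Y$ has no triangle, the terminals are pairwise non-adjacent.
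For $k\in\{1,2,3\}$, let $Y_k=Y\ominus f_k$, and let $e_k$ be the merged edge that replaces the apex.
We root $Y_k$ at $e_k$, with either end as the head.
The network $Y_k$ has $|Z|-1$ vertices, it is $3$-edge-connected by Observation~\ref{obs-del}, and
$$\nu_k=\val(Y_k,e_k)\;.$$
Let $Y_0$ be obtained from $H[Z]$ by suppressing the three terminals, and root it at one of the three merged edges, say $e_0$.
This network has $|Z|-3$ vertices, and since $w(e_0)\ge 2$,
$$\nu_0\ge\val(Y_0,e_0)-2\;.$$

We claim that $Y_0$ is also $3$-edge-connected.
Otherwise, $H[Z]$ has a cut with at most two edges and with a non-terminal vertex on each side.
One of the sides, say $A$, contains at most one terminal.
If $A$ contains no terminal, then it defines a cut of $Y$ with at most two edges.
If it contains one, then it defines a cut of $Y$ with at most three edges and at least two vertices on each side.
Both are impossible.

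Suppose first that $|Z|\in\{5,7\}$. We use Observation~\ref{obs-small}.
It gives $\nu_0\ge-2$, and it gives $\nu_k\ge 2$ if $|Z|=7$.
If $|Z|=5$, then $Y_k$ is $K_4$, and the merged edge that replaces $x_k$ is disjoint from $e_k$; so again $\nu_k\ge 2$.
Hence, the tuple $(1;1,1,1)$ is admissible.
As $Y$ has no triangle, $Z$ does not contain two disjoint cycles, and $\varphi\le 1/3$.
Therefore, $R\le 1$, and $R\le 2/3$ if $m\le 1$.
Both assertions follow, the first by Observation~\ref{obs-standard}.

Suppose now that $|Z|\ge 9$, so that each of $Y_0,\ldots,Y_3$ has at least six vertices.
In each of them, we keep the edges of $M$ inside $Z$ that have not been merged, and
we keep the marked cycles inside $Z$ that avoid the head.
This is a guide in the rooted network, since every edge is merged or is an edge of $H[Z]$, and every triangle contains a merged edge.
At least $c_Z-1$ cycles remain marked.

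We count the newly exposed vertices other than the tail.
In $Y_k$ with $k\ge 1$, the only candidates are the head and, if $f_k\notin M$, the vertex matched to $x_k$.
So, there are at most two of them, and at most one if $m=3$.
In $Y_0$, the only candidates are the vertices matched to the terminals $x_k$ with $f_k\notin M$, so there are at most $3-m$ of them.
In all four networks, their number is thus at most $\lambda$, where
$$\lambda=3-m\quad\mbox{if $m\le 1$,}\qquad\mbox{and}\qquad\lambda=4-m\quad\mbox{if $m\ge 2$.}$$
Each of the four rooted potentials is at least $\varphi-1/3-\lambda/6$.
Setting $\beta=\varphi+4/3-\lambda/6$, we get from Theorem~\ref{thm-root} that
$$\nu_0\ge\beta-2\qquad\mbox{and}\qquad\nu_1,\nu_2,\nu_3\ge\beta\;.$$
Hence, the tuple $(g;1/2,1/2,1/2)$ with $g=\beta-1/2$ is admissible.
Moreover, $g-R=(4-m-\lambda)/6$, which is $1/6$ if $m\le 1$ and zero otherwise.
By Observation~\ref{obs-standard}, we have a good reduction.
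Finally, for $k\ge 1$, at most two counted vertices are newly exposed in $Y_k$, and so $\nu_k\ge\varphi-1/3-2/6+5/3=\varphi+1$.
\end{proof}

\subsection{Networks without edge-cuts of size two}\label{sub-three}

We now put the preceding lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm-root}]
We proceed by induction on the number of vertices. Let $u$ be the head and $v$ the tail.
If $H$ has six vertices, then it does not have two disjoint cycles avoiding $u$.
So, $\Phi_e\le 1/3$, while $\val(H,e)\ge 2$ by Observation~\ref{obs-small}.

Let $H$ have at least eight vertices.
If every $3$-pole contains $u$ or $v$, then we apply Lemma~\ref{lemma-step} and induction.
Otherwise, let $Z$ be an inclusion-wise minimal $3$-pole avoiding $u$ and $v$.
It is primitive by minimality, and the number of vertices outside $Z$ is odd and at least three.

Suppose that there are at least five vertices outside $Z$.
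By Lemma~\ref{lemma-tri} or~\ref{lemma-large}, $Z$ has a good reduction, and its guide is a guide in $(H/Z,e)$.
Since $M'\subseteq M$, the tail stays exposed if it was exposed, and hence $\Phi_e-\Phi'_e\le\Phi-\Phi'\le g$.
By (\ref{eq-lift}) and induction,
$$\val(H,e)\ge\val(H/Z,e)+g\ge\Phi'_e+\frac53+g\ge\Phi_e+\frac53\;.$$

Suppose that there are exactly three vertices outside $Z$. Then $|Z|\ge 5$.
Identifying the vertices of $Z$ without changing any weight gives $K_4$,
which has a Hamilton cycle through $e$ of rooted value at least one by Observation~\ref{obs-small}.
This cycle uses two edges of $\delta(Z)$, so Lemma~\ref{lemma-large} gives $\val(H,e)\ge 1+(\varphi+1)$.
A marked cycle not contained in $Z$ avoids $u$, and therefore it uses two of the three edges of $\delta(Z)$.
There is at most one such cycle. Hence, $\Phi_e\le\varphi+1/3$, and the inequality follows.

It remains to discuss the algorithm. Poles can be found by examining all triples of edges.
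The move in Lemma~\ref{lemma-step} and the tuples in Lemmas~\ref{lemma-tri} and~\ref{lemma-large}
are determined by the weights and the guide, without solving any subproblem.
So, we first solve the contracted network and see which edges of $\delta(Z)$ the solution uses.
Only then do we solve the corresponding one of the networks $Y_0,\ldots,Y_3$, or fill in the triangle.
Each call thus makes at most two recursive calls, on networks that are smaller than $H$ and together have at most $|V(H)|$ vertices.
The total number of calls is polynomial.
Each reduction increases the total weight by at most a constant, so the numbers involved stay small.
\end{proof}

Call a network \emph{sound} if, of any two parallel edges, at least one has weight at least two.

\begin{corollary}\label{cor-three}
Given a sound $3$-edge-connected network with a guide, we can find in polynomial time an even set of value at least $\Phi-7/3$.
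If the network has at least six vertices, then the bound improves to $\Phi-5/3$.
\end{corollary}

\begin{proof}
If there are at least six vertices, we root the network at an edge $e\notin M$ and unmark the cycle through the head if there is a marked one.
Then $\Phi_e\ge\Phi-1/3$, and Theorem~\ref{thm-root} gives an even set of value at least $\Phi-1/3+5/3+w(e)-4\ge\Phi-5/3$.
If there are at most four vertices, then $\Phi\le 1/3$.
Observation~\ref{obs-small}, applied to a heaviest edge, gives an even set of value at least $-2$;
for the triple edge, we use soundness here.
\end{proof}

\subsection{Edge-cuts of size two}

Let $P$ be a $2$-pole in a $2$-edge-connected network $H$, with $\delta(P)=\{f,f'\}$.
Since there are no bridges, the edges $f$ and $f'$ have no common end.
To \emph{eliminate} $P$ means to delete its vertices and to join the outer ends of $f$ and $f'$ by a new edge.
The result is $2$-edge-connected.
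An even set $X$ of $H$ \emph{misses} $P$ if it contains neither $f$ nor $f'$; otherwise, it contains both.
The \emph{image} of $X$ consists of its edges with no end in $P$ and, unless $X$ misses $P$, of the new edge.
A guide \emph{follows} $X$ if $M\cap X=\emptyset$ and every marked cycle is a cycle of $X$.

\begin{lemma}\label{lemma-two}
Let $H$ be a sound $2$-edge-connected network with a guide of potential $\Phi$ that follows an even set $X$.
Let $P$ be a $2$-pole of the smallest size, and let $H'$ be obtained by eliminating $P$.
We can find a weight of at least two for the new edge, a guide in $H'$ of potential $\Phi'$ that follows the image of $X$, and
a number $g$ with the following properties.
\begin{itemize}
\item Every even set $X'$ of $H'$ can be turned into an even set of $H$ of value at least $\val(X')+g$.
\item If $X$ does not miss $P$, then $g\ge\Phi-\Phi'$. If it does, then $g\ge\Phi-\Phi'-5/3$.
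\end{itemize}
All of this can be done in polynomial time, and $H'$ is sound.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the ends of $f$ and $f'$ in $P$.
The cubic multigraph obtained from $H[P]$ by adding an edge $xy$ is $3$-edge-connected.
Indeed, if it had a cut with at most two edges, then a side of this cut containing at most one of $x$ and $y$
would give a bridge or a smaller $2$-pole in $H$.

We first shrink $P$ to two vertices.
As long as $|P|\ge 4$, the set $P\setminus\{x\}$ is a $3$-pole.
We choose an inclusion-wise minimal $3$-pole contained in it.
This pole is primitive, and we apply a good reduction from Lemma~\ref{lemma-tri} or~\ref{lemma-large}.
The multigraph of the previous paragraph stays $3$-edge-connected, and the new guide follows the even set that $X$ induces.
Each of these reductions gains at least as much value as it loses potential.

Now $P$ consists of $x$ and one more vertex, joined by two edges of weights $a\ge b$. Set
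$$g_0=\min\{0,a-2\}\qquad\mbox{and}\qquad\omega=a-b-g_0\ge 0,$$
and give the new edge of $H'$ the weight $w(f)+w(f')+\omega$, where $w$ denotes the current weights.
If an even set of $H'$ contains the new edge, we replace this edge with $f$, $f'$ and the edge of weight $a$.
The value changes by $a-b-\omega=g_0$.
If it does not, we add the cycle of length two on $P$, and the value changes by $a+b-4+\omega=2a-4-g_0\ge g_0$.
We let $g$ be the sum of $g_0$ and of the numbers $g$ of the preceding reductions.

We remove from $M$ the edges with an end in $P$, and we discard the cycle on $P$ if it is marked.
As the new edge has weight at least two, we get a guide that follows the image of $X$, and $H'$ is sound.
This last step loses at most one marked cycle and exposes at most two vertices, so it decreases the potential by at most $2/3$.
Since $g_0\ge-1$, we have $g\ge\Phi-\Phi'-5/3$.

Suppose that $X$ does not miss $P$.
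Then $f,f'\notin M$ and the cycle on $P$ is not marked, so the last step does not decrease the potential.
If $P$ had two vertices from the start, then $a\ge 2$ by soundness, so $g_0=0$ and we are done.
Otherwise, consider the last $3$-pole that was reduced, which was the whole current set $P\setminus\{x\}$.
Two of its three boundary edges are in $X$, so $m\le 1$.
By the definition of a good reduction, it gained at least $1/6$ more than it lost in potential, and $a\ge 3/2$.
Moreover, this reduction was standard, so both remaining vertices of $P$ are exposed.
The last step therefore increases the potential by $1/3$, while $g_0\ge-1/2$.
We conclude that $g-(\Phi-\Phi')\ge 1/6+1/3-1/2=0$.
\end{proof}

\section{Main result}\label{sec-proof}

We start with $3$-connected cubic graphs.

\begin{proof}[Proof of Theorem~\ref{thm-trade}]
Give all edges weight one, mark all cycles of the $2$-factor, and let $M$ be the complementary perfect matching.
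A triangle whose leaving edges are in $M$ would be a cycle of the $2$-factor.
So, we have a guide, and its potential is $c/3$.
Corollary~\ref{cor-three} and Observation~\ref{obs-val} give a spanning Eulerian subgraph of excess at most $n/4-c/6+5/6$.
The theorem follows from Observation~\ref{obs-exc}.
\end{proof}

We use two classical results on matchings.
By Edmonds' description of the perfect matching polytope~\cite{edmonds},
the vector with all entries $1/3$ is a convex combination of perfect matchings in every bridgeless cubic graph.
By a result of Edmonds and Johnson~\cite{ej}, a linear function of the edges, with coefficients of arbitrary signs,
can be minimized over the even sets of a multigraph in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
A perfect matching contains an odd number of the edges leaving a triangle.
In the convex combination above, the average of this number is one, so each of its matchings contains exactly one.
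Hence, there is a $2$-factor without triangles; this argument is standard, cf.~\cite{boyd}.
The indicator that an even set $X$ contains no edge leaving a triangle $T$ is $1-|X\cap\delta(V(T))|/2$.
We can thus find such a $2$-factor by minimizing the sum of these indicators and of $n-|X|$.

Let $c$ be the number of its cycles. Observation~\ref{obs-exc} and Theorem~\ref{thm-trade} give two TSP walks.
The shorter one has length at most
$$\frac{1}{13}(n+2c-2)+\frac{12}{13}\left(\frac54n-\frac c6-\frac76\right)=\frac{16}{13}(n-1)\;.$$
\end{proof}

For the approximation algorithms, fix a $2$-connected subcubic graph $G$ other than a cycle,
with $n$ vertices and $n_2$ vertices of degree two. Its network $H$ is sound and $2$-edge-connected.
Starting with $H_0=H$, let $H_j$ be obtained from $H_{j-1}$ by eliminating a smallest $2$-pole $P_j$,
until we reach a $3$-edge-connected multigraph $H_r$.
This sequence does not depend on weights, and we fix it once and for all.
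An even set $X$ of $H$ has an image in each $H_j$. We define the following three quantities:
\begin{itemize}
\item $i(X)=n-w(X)$ is the number of isolated vertices of the corresponding spanning Eulerian subgraph of $G$,
\item $t(X)$ is the number of triangles of $H$ with no leaving edge in $X$, and
\item $q(X)$ is the number of indices $j$ such that the image of $X$ in $H_{j-1}$ misses $P_j$.
\end{itemize}
The next lemma extends Theorem~\ref{thm-trade}, with these quantities as error terms.

\begin{lemma}\label{lemma-general}
Let $X$ be an even set of $H$, and write $c$, $i$, $t$ and $q$ for $c(X)$, $i(X)$, $t(X)$ and $q(X)$.
We can find in polynomial time a spanning Eulerian subgraph $F'$ of $G$ with
$$\exc(F')\le\frac{n+n_2}{4}-\frac c6+\frac{5i+3t+5q+7}{6}\;.$$
\end{lemma}

\begin{proof}
We first increase some weights. In each triangle that is a cycle of $X$, we add one to the weight of one edge.
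To each edge of weight one that has an end on no cycle of $X$, we add $1/3$.
The total increase is at most $t+i$, and so the value of any even set changes by at most $t+i$.

Mark all cycles of $X$, and let $M$ consist of the edges outside $X$ that still have weight one.
Both ends of such an edge lie on cycles of $X$, so $M$ is a matching.
Every other edge outside $X$ has weight at least $4/3$, which gives (G1).
The cycles of $X$ of length three have weight at least four.
This gives (G2) and also (G3), because a triangle whose leaving edges are in $M$ is a cycle of $X$.
Thus, we have a guide that follows $X$.

An exposed vertex is a vertex of $H$ on no cycle of $X$, a neighbor of such a vertex,
or an end of an edge outside $X$ that is subdivided in $G$.
Each of the $i$ isolated vertices accounts for at most four exposed vertices, so $\Phi\ge c/3-2i/3$.
We apply Lemma~\ref{lemma-two} to $P_1,\ldots,P_r$ and Corollary~\ref{cor-three} to $H_r$.
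This gives an even set of $H$ whose value with respect to the original weights is at least
$$\frac c3-\frac{2i}{3}-\frac{5q}{3}-\frac73-(t+i)\;.$$
The lemma follows from Observation~\ref{obs-val}.
\end{proof}

Unlike the number of cycles, the error terms can be minimized efficiently.
They are small whenever $G$ has a short TSP walk. Set $\xi=\tsp(G)-n$.

\begin{lemma}\label{lemma-choose}
Let $\alpha_1$, $\alpha_2$ and $\alpha_3$ be non-negative integers with $\alpha_2\le 2\alpha_1$.
We can find in polynomial time an even set $X$ of $H$ with
$$\alpha_1i(X)+\alpha_2t(X)+\alpha_3q(X)\le\left(\alpha_1+\frac{\alpha_3}{2}\right)\xi+\alpha_2\;.$$
\end{lemma}

\begin{proof}
On even sets, $i$ and $t$ are affine functions of the characteristic vector of $X$; for $t$, see the proof of Theorem~\ref{thm-main}.
So is $q$, because an edge of $H_j$ lies in the image of $X$ if and only if a certain fixed edge of $H$ lies in $X$.
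Hence, the left side can be minimized in polynomial time.
It suffices to verify the inequality for the even set $X$ of a spanning Eulerian subgraph $F$ of minimum excess.

The subgraph $F$ does not have a cycle of $G$ among its isolated vertices, since adding this cycle would decrease the excess.
It follows that $c(X)\ge 1$ and that every triangle counted by $t(X)$ is a cycle of $X$.
By Observation~\ref{obs-exc}, $\xi=2(c(X)-1)+i(X)$. Therefore,
$$\alpha_1i(X)+\alpha_2t(X)\le\alpha_1i(X)+\alpha_2(c(X)-1)+\alpha_2\le\alpha_1\xi+\alpha_2\;.$$

It remains to show that $q(X)\le\xi/2$.
The sets $P_1,\ldots,P_r$ and $P_{r+1}=V(H_r)$ partition $V(H)$, and each has at least two vertices.
Consider an index $j$ that is counted by $q(X)$ or is equal to $r+1$.
Either $P_j$ contains two isolated vertices of $F$, or it meets a cycle $C$ of $X$.
In the latter case, the image of $C$ in $H_{j-1}$ is contained in $P_j$, so $j$ is the largest index such that $P_j$ meets $C$.
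Thus, different indices $j$ are assigned different cycles or disjoint pairs of isolated vertices.
We get $2(q(X)+1)\le\exc(F)=\xi+2$, as required.
\end{proof}

Bridges are handled as in~\cite{dkm}.
Let $B$ be the set of bridges of a connected subcubic graph, and let $G_1,\ldots,G_k$ be the components left by deleting them.
Each $G_j$ is a single vertex or is $2$-connected.
TSP walks of the components combine into a TSP walk of the whole graph at the extra cost $2|B|$, and
the optimum for the whole graph is exactly
\begin{equation}\label{eq-bridges}
2|B|+\tsp(G_1)+\cdots+\tsp(G_k)\;.
\end{equation}
Components that are single vertices or cycles are solved optimally. The two proofs below treat each other component $G$ as above.

\begin{proof}[Proof of Theorem~\ref{thm-cubic}]
By Lemma~\ref{lemma-choose}, we can find an even set $X$ with $11i+6t+10q\le 16\xi+6$.
Let $F$ be the corresponding subgraph of $G$, so that $\exc(F)=2c+i$, and let $F'$ be given by Lemma~\ref{lemma-general}.
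The smaller of their excesses is at most
$$\frac{\exc(F)+12\,\exc(F')}{13}\le\frac{3(n+n_2)+11i+6t+10q+14}{13}\le\frac{3(n+n_2)+16\xi+20}{13}\;.$$
By Observation~\ref{obs-exc}, we obtain a TSP walk of $G$ of length at most
$$\frac{16}{13}\,\tsp(G)+\frac{3}{13}\,n_2\;.$$
Since the input graph is cubic, every vertex of degree two in a component is an end of a bridge.
So, the sum of the terms $n_2$ over all components is at most $2|B|$.
The combined walk has length at most $16/13$ times (\ref{eq-bridges}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-subcubic}]
By Lemma~\ref{lemma-choose}, we can find an even set $X$ with $17i+9t+16q\le 25\xi+9$.
Define $F$ and $F'$ as in the previous proof.

At most $t$ cycles of $X$ have length three. We claim that at most $q+1$ have length two.
Since we always eliminate a smallest $2$-pole, a cycle of length two in $H$ stays intact until
its vertex set is chosen as some $P_j$ or becomes the whole of $V(H_r)$.
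If it is a cycle of $X$ and is chosen as $P_j$, then $j$ is counted by $q$. This proves the claim.
It follows that
$$n-n_2=|V(H)|\ge 4c-t-2(q+1)\;.$$
Substituting this bound on $n_2$ into Lemma~\ref{lemma-general}, we get
$$12\,\exc(F')\le 6n-14c+10i+9t+16q+20\;.$$
Hence, the smaller of the two excesses is at most
$$\frac{7\,\exc(F)+12\,\exc(F')}{19}\le\frac{6n+17i+9t+16q+20}{19}\le\frac{6n+25\xi+29}{19}\;.$$
Observation~\ref{obs-exc} gives a TSP walk of $G$ of length at most $\frac{25}{19}(n+\xi)=\frac{25}{19}\,\tsp(G)$.
The theorem follows from (\ref{eq-bridges}).
\end{proof}

\section{Lower bounds}\label{sec-lb}

The assumption of $3$-connectivity cannot be dropped from Theorem~\ref{thm-main} or Theorem~\ref{thm-trade}.
Dvo\v{r}\'ak, Kr\'al' and Mohar~\cite{dkm} constructed arbitrarily large $2$-connected cubic graphs with $\minexc(G)=n/4$.
Such a graph has a $2$-factor without triangles, by the argument in the proof of Theorem~\ref{thm-main}, and
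each of its $2$-factors has at least $n/8$ cycles.
The same graphs show that a term proportional to $q$ is needed in Lemma~\ref{lemma-general}.

The bound in Theorem~\ref{thm-trade} is attained by the Petersen graph, for which $n=10$, $c=2$ and a shortest TSP walk has length $11$.
For large graphs, the following proposition limits the possible saving per cycle.
The construction is that of Luko\v{t}ka and Maz\'ak~\cite{lm}; we only add the count of cycles.

\begin{proposition}\label{prop-lb}
For every $k\ge 1$, there is a $3$-connected cubic graph $G_k$ with $n=8k+2$ vertices that has a $2$-factor with $c=k+1$ cycles,
none of them a triangle, and satisfies
$$\tsp(G_k)\ge\frac54n-c+\frac12\;.$$
\end{proposition}

\begin{proof}
Let $G_1$ be the Petersen graph.
Let $G_{k+1}$ be obtained from $G_k$ by replacing a vertex with a copy $Z$ of the Petersen graph with one vertex deleted.
This operation preserves $3$-connectivity.
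Every path of length two in the Petersen graph lies in a $2$-factor formed by two cycles of length five.
So, a $2$-factor of $G_k$ without triangles extends to one of $G_{k+1}$ with one more cycle and without triangles.

Consider a spanning Eulerian subgraph of $G_{k+1}$.
If it uses two edges of $\delta(Z)$, then $Z$ contains one of its cycles or isolated vertices, because the Petersen graph is not Hamiltonian.
If it uses none, then its part in $Z$ has excess at least two.
In both cases, contracting $Z$ to a vertex decreases the excess by at least one.
Since $\minexc(G_1)\ge 3$, we get $\minexc(G_k)\ge k+2$.
By Observation~\ref{obs-exc}, $\tsp(G_k)\ge 9k+2=5n/4-c+1/2$.
\end{proof}

Suppose that Theorem~\ref{thm-trade} holds, up to an additive constant, with a coefficient $\kappa$ in place of $1/6$.
The proof of Theorem~\ref{thm-main} then gives
$$\tsp(G)\le\left(1+\frac{1}{4+2\kappa}\right)n+O(1)$$
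for all $3$-connected cubic graphs $G$.
Proposition~\ref{prop-lb} shows that $\kappa\le 1$, and the extreme value $\kappa=1$ would give exactly the constant $7/6$ of Conjecture~\ref{conj}.
The best possible $\kappa$ thus lies between $1/6$ and $1$, and
the best possible leading coefficient in Theorem~\ref{thm-main} lies between $9/8$ and $16/13$.
Determining either of them remains open.

\end{document}
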